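\documentclass[aps,prl,twocolumn,floatfix,amsmath,amssymb]{revtex4}

\DeclareMathOperator{\Det}{Det}

\begin{document}

\title{Three branes for three qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the black hole/qubit correspondence the general real three-qubit state, and with it the general $STU$ black hole, is represented by four stacks of D3-branes on $T^6$. We show that three stacks suffice for every quantised charge, with integer wrapping numbers, and that they are mutually supersymmetric at suitable moduli. For a large BPS black hole two never suffice, and the entropy $S$ is $4\pi$ times the area of the triangle whose squared sides are the three intersection numbers. For projective charges each stack can be a single brane. We also determine what a fourth stack gains. Four stacks can always be chosen with at most $4/3$ of the attractor mass $\sqrt{S/\pi}$, whereas for almost all projective charges the lightest three have mass $S^{1+o(1)}$.
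\end{abstract}

\maketitle

One polynomial governs both the entanglement of three qubits and the entropy of four-dimensional black holes. Arrange the eight charges of the $STU$ model \cite{DLR,Behrndt} as the amplitudes $a_{ABC}$ of an unnormalised state shared by Alice, Bob and Charlie. Then \cite{Duff}
\begin{equation}\label{eq:S}
S=\pi\sqrt{|\Det a|}=\tfrac{\pi}{2}\sqrt{\tau_{ABC}},
\end{equation}
where $\Det a$ is Cayley's hyperdeterminant and $\tau_{ABC}$ is the 3-tangle \cite{CKW}. Borsten, Dahanayake, Duff, Ebrahim and Rubens \cite{Wrapped} gave the qubits a microscopic meaning. Each qubit is a $T^2$ factor of the Type IIB compactification on $T^6$, and its basis states are the two circles that a D3-brane can wrap. They matched the five-parameter normal form of a real state with the generating configuration of \cite{Bala,BT}, which consists of four stacks of branes, one of them tilted.

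That matching uses continuous rotations. Integer wrapping numbers already appear in \cite{Bala}, but the completeness of the family is argued there with continuous dualities too. Quantised charges of a given entropy fall into many inequivalent classes, which are described by Bhargava's theory of integer cubes \cite{Bhargava,Banerjee,BDM}. It is therefore natural to ask how many stacks a quantised charge really needs.

In this Letter we show that the answer is three. Over the reals it is classical that every $2\times2\times2$ array is a sum of three product states \cite{dSL}, and three-centre black hole solutions have been much studied \cite{DM,BMPZ}. A real decomposition, however, need not give branes that close up on the torus or share a supersymmetry. We obtain both properties for every charge, as summarised in Table~\ref{tab:classes}, and then find the price of removing the fourth stack.

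\begin{table}[b]
\caption{Entanglement classes of integer three-qubit states and the least number of stacks that carry them.}\label{tab:classes}
\begin{ruledtabular}
\begin{tabular}{cccc}
Class & $\Det a$ & Black hole & Stacks\\
\hline
$A$-$B$-$C$ & $0$ & small & 1\\
$A$-$BC$, etc. & $0$ & small & 2\\
W & $0$ & small & 3\\
GHZ & $<0$ & large, BPS & 3\\
GHZ & $>0$, non-square & large, non-BPS & 3\\
GHZ & $>0$, square & large, non-BPS & 2 or 3
\end{tabular}
\end{ruledtabular}
\end{table}

An \emph{integer state} is $\Psi=a_{ABC}|ABC\rangle$ with $a_{ABC}\in\mathbb Z$. Two such states are in the same \emph{class} if they are related by $SL(2,\mathbb Z)^3$. For one-qubit vectors $u=(u_0,u_1)=u_0|0\rangle+u_1|1\rangle$ we write $[u,u']=u_0u'_1-u_1u'_0$. Applying $[u,\cdot\,]$ to Alice's index turns $\Psi$ into a $2\times2$ matrix $\Psi(u)$, and
\begin{equation}
Q_A(u)=\det\Psi(u)
\end{equation}
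is a binary quadratic form. It and its partners $Q_B,Q_C$ all have discriminant $\Det a$. A linear space of singular $2\times2$ matrices has a common left or right factor, so none of the three forms vanishes identically for a W or GHZ state \cite{DVC}.

The state is \emph{projective} if each form has coprime coefficients \cite{Bhargava}. This is automatic when $\Det a$ is a fundamental discriminant. For large BPS black holes we put $D=-\Det a>0$.

On the brane side, a \emph{stack} is a nonzero integer product state $\gamma=u\otimes v\otimes w$. It wraps the one-cycles $u,v,w$ of the three tori, and it is a \emph{single brane} if all three are primitive vectors. Two stacks have intersection number
\begin{equation}
\langle\gamma,\gamma'\rangle=[u,u'][v,v'][w,w'].
\end{equation}
A \emph{shape} of $T^6$ is a choice of real-linear maps $\ell_A,\ell_B,\ell_C:\mathbb R^2\to\mathbb C$, each taking $\mathbb Z^2$ to a lattice of unit area. Either orientation is allowed, as is appropriate in the $N=8$ theory. The central charge of a stack is
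\begin{equation}
Z(\gamma)=\ell_A(u)\,\ell_B(v)\,\ell_C(w),
\end{equation}
and its volume is $|Z(\gamma)|$. Stacks are \emph{mutually supersymmetric} when their central charges have a common phase, for they are then related by $SU(3)$ rotations \cite{BDL}. We normalise their total mass as
\begin{equation}
M=\frac1{2\sqrt2}\sum_i|Z(\gamma_i)|.
\end{equation}
In these units the least value of the BPS bound, reached at the attractor point \cite{FK,Behrndt}, is $D^{1/4}=\sqrt{S/\pi}$.

We shall prove three statements.

(I) \emph{Every integer state is a sum of at most three stacks that are mutually supersymmetric for some shape. Every projective state is a sum of three single branes with this property. Two stacks suffice only if $\Det a$ is a perfect square.}

(II) \emph{Every integer state with $\Det a=-D<0$ is a sum of four stacks that, for some shape, are mutually supersymmetric with $M\le\frac43D^{1/4}$.}

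(III) \emph{Let $M_3$ be the infimum of $M$ over all mutually supersymmetric three-stack decompositions of a state, at all shapes. For each $\epsilon>0$, the proportion of projective classes with $\Det a=-D$ that satisfy}
\begin{equation}\label{eq:III}
D^{1/2-\epsilon}\le M_3\le D^{1/2+\epsilon}
\end{equation}
\emph{tends to one as $D\to\infty$.}

Consider first any sum $\Psi=\gamma_1+\gamma_2+\gamma_3$ with $\gamma_i=u_i\otimes v_i\otimes w_i$. From now on a subscript on $u,v,w$ labels the stack. Put $n_i=\langle\gamma_j,\gamma_k\rangle$, where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Then
\begin{equation}\label{eq:Heron}
\Det a=(n_1+n_2-n_3)^2-4n_1n_2 .
\end{equation}
To see this, note that the three vectors $[u_j,u_k]u_i$ sum to zero. So do the linear forms $\xi_i=[u_j,u_k][u,u_i]$ in the variable $u$. With $P=[u_1,u_2][u_2,u_3][u_3,u_1]$, expanding the determinant gives
\begin{equation}
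PQ_A=n_1\xi_2\xi_3+n_2\xi_3\xi_1+n_3\xi_1\xi_2 .
\end{equation}
The map $u\mapsto(\xi_1,\xi_2)$ has determinant $P$. Comparing discriminants proves \eqref{eq:Heron} for $P\ne0$, and hence always.

Taking $\gamma_3=0$ gives $\Det a=n_3^2$, which is the last part of (I). If $n_3=0$ as well, the two stacks share a factor, so W states also need three. When $\Det a<0$, the symmetry of \eqref{eq:Heron} shows that the $n_i$ are nonzero and of one sign. The identity is then Heron's formula, and
\begin{equation}\label{eq:area}
S=4\pi\times\mathrm{Area}\big(\sqrt{|n_1|},\sqrt{|n_2|},\sqrt{|n_3|}\big),
\end{equation}
where the arguments are the side lengths of a triangle.

Whenever the $n_i$ are nonzero and of one sign, the stacks can be made mutually supersymmetric. Choose $\ell_A$ to send the vectors $[u_j,u_k]u_i$ to $\rho_A(1,\omega,\omega^2)$, where $\omega=e^{2\pi i/3}$ and $\rho_A>0$. Unit area requires $\rho_A^2=2|P|/\sqrt3$. Do the same for Bob and Charlie. Since $\omega^3=1$, we get $n_iZ(\gamma_i)=\rho_A\rho_B\rho_C$ for each $i$. The phases therefore agree, and
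\begin{equation}\label{eq:hexmass}
M^2=\frac{|n_1n_2n_3|}{3\sqrt3}\Big(\sum_i\frac1{|n_i|}\Big)^2 .
\end{equation}
More generally, the three equilateral triangles may be replaced by any three positively oriented ones. The phases then agree precisely when, for each $i$, the three angles opposite the $i$th sides add up to $\pi$. This gives a four-parameter family of shapes.

We now construct the stacks. For a product or biseparable state, the Smith normal form gives $(N|00\rangle+N'|11\rangle)\otimes w$ up to a permutation of the parties. These stacks are mutually supersymmetric on suitably oriented square tori. So let $\Psi$ be a W or GHZ state.

Let $K$ be the lattice of integer bilinear forms $\kappa$ on Alice's and Bob's vectors that annihilate the state:
\begin{equation}
\kappa_{AB}\,a_{ABC}=0,\qquad C=0,1 .
\end{equation}
The quadratic form $\det$ makes the integer $2\times2$ matrices a unimodular lattice of signature $(2,2)$. After passing to cofactor matrices, $K$ is the orthogonal complement of the two slices $a_{AB0}$ and $a_{AB1}$. These are independent, and $\det$ restricts on their span to $Q_C\not\equiv0$. Since a null plane is its own complement, $K$ has rank two and $\det$ does not vanish identically on it.

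Pick a primitive $\kappa\in K$ with $d=\det\kappa\ne0$. Pick also a primitive $u$ for which the linear form $\kappa(u,\cdot\,)$ is primitive and $Q_A(u)\neq0$. This is possible because, for each prime $p\mid d$, the first condition excludes only one direction modulo $p$, and other primes exclude none.

We adapt the bases using $SL(2,\mathbb Z)^2$. Take $u$ as Alice's $|0\rangle$, and define Bob's $|0\rangle$ to be the vector $v$ with $\kappa(u,\cdot\,)=[v,\cdot\,]$. Any completion of the two bases has $\kappa_{00}=0$ and $\kappa_{01}=1$. Adding a multiple of $u$ to Alice's $|1\rangle$ makes $\kappa_{11}=0$, and then $\kappa_{10}=-d$. Thus $a_{01C}=d\,a_{10C}$, or
\begin{equation}\label{eq:normal}
\Psi=|00\rangle\,x+\big(d|01\rangle+|10\rangle\big)\,y+|11\rangle\,z,
\end{equation}
with integer vectors $x,y,z$ belonging to Charlie.

The key point is that, for every integer $t$,
\begin{equation}
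(td,1)\otimes(t,1)=t^2d|00\rangle+t\big(d|01\rangle+|10\rangle\big)+|11\rangle .
\end{equation}
Two consecutive values of $t$, together with $|00\rangle$, give a basis of product vectors for the lattice spanned by the three two-qubit states in \eqref{eq:normal}. Expanding in this basis yields the three stacks of Table~\ref{tab:stacks}. Indeed their Charlie vectors satisfy
\begin{equation}
\begin{gathered}
w_2+w_3=z,\qquad tw_2+(t+1)w_3=y,\\
w_1+dt^2w_2+d(t+1)^2w_3=x .
\end{gathered}
\end{equation}

\begin{table}
\caption{Three stacks whose sum is the state \eqref{eq:normal}, for any integer $t$. The entries are the cycles wrapped on each $T^2$.}\label{tab:stacks}
\begin{ruledtabular}
\begin{tabular}{cccc}
$i$ & Alice $u_i$ & Bob $v_i$ & Charlie $w_i$\\
\hline
1 & $(1,0)$ & $(1,0)$ & $x-(2t+1)dy+t(t+1)dz$\\
2 & $(td,1)$ & $(t,1)$ & $(t+1)z-y$\\
3 & $(td+d,1)$ & $(t+1,1)$ & $y-tz$
\end{tabular}
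\end{ruledtabular}
\end{table}

Put $\alpha=[z,y]$, $\mu=[x,z]$, $\beta=[y,x]$ and
\begin{equation}
f(t)=d\alpha\,t^2+\mu t+\beta .
\end{equation}
From \eqref{eq:normal} we have $\alpha=-Q_A(u)\ne0$, $f(t)=-Q_B(t,1)$ and $\Det a=\mu^2-4d\alpha\beta$. From the table,
\begin{equation}\label{eq:brackets}
\begin{gathered}
{}[w_2,w_3]=\alpha,\quad[w_3,w_1]=f(t),\quad[w_1,w_2]=f(t+1),\\
(n_1,n_2,n_3)=\big(d\alpha,\ f(t),\ f(t+1)\big).
\end{gathered}
\end{equation}
For large $t$ all three $n_i$ have the sign of $d\alpha$. This proves the first part of (I). It covers $\Det a>0$ too, where the three stacks are supersymmetric at special shapes although the single-centred black hole is not.

To obtain single branes, note that the $u_i$ and $v_i$ in the table are already primitive. A prime dividing some $w_i$ would divide two of $\alpha$, $f(t)$ and $f(t+1)$. It is therefore enough to make these three numbers pairwise coprime.

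Let $\Psi$ be projective. Its slices are independent modulo every prime, since otherwise $Q_A$ would vanish modulo that prime. They therefore span a primitive sublattice. A nondegenerate primitive sublattice of a unimodular lattice and its orthogonal complement have the same discriminant up to a sign, which here is fixed by the signature. Hence, when $\Det a\ne0$,
\begin{equation}\label{eq:discK}
\operatorname{disc}\big(\det|_K\big)=\Det a .
\end{equation}
A binary form of discriminant $1$ modulo $8$ has an even first or last coefficient. So if $\Det a\equiv1\pmod 8$ we can, and do, choose $\kappa$ with $d$ even and nonzero.

Because $Q_A$ has coprime coefficients, we can choose a primitive $u$ with $\alpha=-Q_A(u)$ prime to $2d$ and so large that $(d\alpha)^2\ne\Det a$. Then $\kappa(u,\cdot\,)$ is automatically primitive. For if a prime $p$ divided it, we would have $p\mid d$ and $\kappa\equiv[u,\cdot\,]\otimes\phi$ modulo $p$, with $\phi\not\equiv0$. The form $\phi$ would annihilate $\Psi(u)$ modulo $p$, giving $p\mid\alpha$.

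It remains to choose $t$. The coefficients of $f$ are those of $-Q_B$, so they are coprime. If $p\mid\alpha$, then $p$ is odd and $f$ has at most one root modulo $p$. Some residue of $t$ therefore makes both $f(t)$ and $f(t+1)$ prime to $p$.

Any other prime dividing both $f(t)$ and $f(t+1)$ must divide the fixed nonzero integer $(d\alpha)^2-\Det a$, by \eqref{eq:Heron}. For each such prime we choose a residue of $t$ that is not a root of $f$. This can fail only if $p=2$ and $f\equiv t^2+t$. In that case $d$ and $\mu$ are odd and $\beta$ is even, so $\Det a\equiv1\pmod8$ with $d$ odd, which we have excluded. The Chinese remainder theorem now supplies arbitrarily large suitable $t$, and (I) is proved.

Some restriction is needed for single branes. Suppose that $p\Psi$ is a sum of three of them, with $p$ an odd prime. Three nonzero product states that sum to zero modulo $p$ share two factors up to scale, say Bob's $v$ and Charlie's $w$. Contracting with $[v,\cdot\,]$ and $[w,\cdot\,]$ then gives a multiple of $p^2$. Hence the form $Q_B$ of $\Psi$ vanishes at $v$ modulo $p$. This is impossible if the hyperdeterminant of $\Psi$ is a quadratic nonresidue modulo $p$.

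As an example of (I), the four orthogonal stacks of \cite{Wrapped} can be regrouped as
\begin{equation}
\begin{split}
&N_0|111\rangle-N_1|100\rangle-N_2|010\rangle-N_3|001\rangle\\
&=|00\rangle\big(N_2|0\rangle-N_3|1\rangle\big)+|11\rangle\big(N_1|0\rangle+N_0|1\rangle\big)\\
&\quad-\big(N_2|0\rangle+N_1|1\rangle\big)\big(|0\rangle+|1\rangle\big)|0\rangle .
\end{split}
\end{equation}
The intersection numbers are $N_0N_2$, $N_1N_3$ and their sum. For positive $N_i$ the triangle in \eqref{eq:area} is right-angled, and we recover $S=2\pi\sqrt{N_0N_1N_2N_3}$.

The result extends to all 56 charges of the $N=8$ theory. By a theorem of Krutelevich \cite{Krutelevich,Orbits}, every quantised charge is $E_{7(7)}(\mathbb Z)$-equivalent to a five-charge canonical form, which lies in the $STU$ lattice. In that duality frame it is carried by at most three mutually supersymmetric stacks. No other choice of half-BPS constituents does better for a large BPS black hole. A generic pair of them is dual over the reals to a D0--D6 pair, so the sum of any pair has quartic invariant $I_4=-\langle\gamma_1,\gamma_2\rangle^2\le0$.

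We turn to the masses, beginning with (II). A GHZ state is a sum of two complex product states in a unique way \cite{DVC}. If $\Det a<0$ they cannot be real, by \eqref{eq:Heron}, so
\begin{equation}
\Psi=r\otimes s\otimes h+\bar r\otimes\bar s\otimes\bar h .
\end{equation}
Write $r=(r_0,r_1)$ and $\Delta_r=|\mathrm{Im}(\bar r_0r_1)|=|r_0r_1|\sin\theta_r$, and likewise for $s$ and $h$. Then \eqref{eq:Heron} gives $\sqrt D=8\Delta_r\Delta_s\Delta_h$. Gauss reduction of the lattices $\mathbb Zr_0+\mathbb Zr_1$ and $\mathbb Zs_0+\mathbb Zs_1$ provides integer bases for Alice and Bob in which $\sin\theta_r$ and $\sin\theta_s$ are at least $\sqrt3/2$.

In these bases take the four stacks $|AB\rangle\otimes w_{AB}$, where $w_{AB}=(a_{AB0},a_{AB1})=r_As_Bh+\mathrm{c.c.}$ Choose the unit-area shape
\begin{equation}
\begin{gathered}
\ell_A(|A\rangle)=\frac{|r_0r_1|}{r_A\sqrt{\Delta_r}},\qquad
\ell_B(|B\rangle)=\frac{|s_0s_1|}{s_B\sqrt{\Delta_s}},\\
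\ell_C(w)=[w,\bar h]/\sqrt{\Delta_h}\,.
\end{gathered}
\end{equation}
All four central charges equal $|r_0r_1s_0s_1|\,[h,\bar h]/\sqrt{\Delta_r\Delta_s\Delta_h}$. Since $|[h,\bar h]|=2\Delta_h$,
\begin{equation}
M=\frac{D^{1/4}}{\sin\theta_r\sin\theta_s}\le\frac43D^{1/4},
\end{equation}
which proves (II).

For (III) we count classes. Below, $\delta>0$ is arbitrarily small and may change from line to line, and $X\ll Y$ means $X\le cY$ with $c$ depending only on $\delta$. We use the divisor bound and two published results. First, projective classes of discriminant $-D$ correspond bijectively, through $(Q_A,Q_B)$, to pairs of classes of primitive definite forms of that discriminant \cite{Bhargava}. Second, there are $\gg D^{1/2-\delta}$ such classes of forms \cite{Siegel}. There are thus $\gg D^{1-\delta}$ projective classes of states.

We claim that, for $1\le R\le D$, the number of classes with $\Det a=-D$ having a three-stack decomposition with all $|n_i|\le R$ is
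\begin{equation}\label{eq:count}
\ll RD^{\delta}.
\end{equation}
Let $g=\gcd(n_1,n_2,n_3)$. By \eqref{eq:Heron} we have $g^2\mid D$, so $g$ takes $\ll D^\delta$ values. For each of them $q=n_1+n_2-n_3$ is a multiple of $g$ and takes $\ll R/g$ values. Given $q$, the equation $4n_1n_2=D+q^2$ has $\ll D^\delta$ solutions. There are then $\ll D^\delta$ ways to factor the $n_i$ into Alice's, Bob's and Charlie's brackets.

Fix Alice's brackets $[u_j,u_k]$, with greatest common divisor $g_A$. The rows of the $2\times3$ matrix $(u_1\,u_2\,u_3)$ are orthogonal to the vector of brackets. They form an oriented basis of a sublattice of index $g_A$ in the rank-two lattice of all integer vectors with that property. The number of such sublattices is the sum of the divisors of $g_A$. So there are $\ll g_AD^\delta$ triples $(u_1,u_2,u_3)$ up to $SL(2,\mathbb Z)$, and similarly for Bob and Charlie. As $g_Ag_Bg_C$ divides $g$, the factors of $g$ cancel and \eqref{eq:count} follows.

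At any shape $|[u,u']|\le|\ell_A(u)\ell_A(u')|$, and likewise on the other tori. Hence $|n_i|\le|Z(\gamma_j)Z(\gamma_k)|\le2M^2$. By \eqref{eq:count}, only $\ll D^{1-2\epsilon+\delta}$ classes have $M_3<D^{1/2-\epsilon}$. This is a vanishing proportion, which gives the lower bound in \eqref{eq:III}.

For the upper bound we make economical choices in Table~\ref{tab:stacks}. We may assume $\epsilon\le1/4$. Let $m$ be the least nonzero value of $|Q_A|$ on integer vectors. A reduced form with leading coefficient $\pm m$ has middle coefficient $b$ with $|b|\le m$ and $4m\mid b^2+D$. So only $\ll D^{1/2-\epsilon+\delta}$ classes of forms have $m<D^{1/2-\epsilon}$. By Bhargava's bijection these account for a vanishing proportion of projective states, and we discard them.

Take $\kappa$ to be a shortest vector of $K$, so that $0<|d|\le\sqrt{D/3}$ by \eqref{eq:discK}. Let $e,e'$ be a reduced basis for $Q_A$, with $|Q_A(e)|=m\le|Q_A(e')|\le D/(3m)$. Put $u=e'+je$. Primitivity of $\kappa(u,\cdot\,)$ excludes at most one residue of $j$ for each of the $\nu$ primes dividing $d$. By inclusion--exclusion, at least $J\prod_{p\mid d}(1-1/p)-2^{\nu}$ integers $0\le j<J$ survive. We can therefore take $j\ll D^\delta$. Then $m\le|\alpha|\ll D^{1+\delta}/m$, and
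\begin{equation}\label{eq:n1}
D^{1/2-\epsilon}\le|n_1|=|d\alpha|\ll D^{1+\epsilon+\delta}.
\end{equation}

Completing the square gives $|f(t)|=|n_1|(t-t_0)^2+D/|4n_1|$ for some real $t_0$. Choose the integer $t$ with $1\le t-t_0<2$. Then $|n_1|\le|n_2|\le|n_3|\le4|n_2|$ and $|n_2|\le4|n_1|+D/|4n_1|$. From \eqref{eq:hexmass} and \eqref{eq:n1},
\begin{equation}
M^2\ll\frac{n_2^2}{|n_1|}\ll|n_1|+\frac{D^2}{|n_1|^3}\ll D^{1+\epsilon+\delta}.
\end{equation}
Taking $\delta<\epsilon$ completes the proof of (III).

The same count has a consequence in supergravity. Three centres can form a scaling solution, which imitates a single black hole, only if the $|n_i|$ themselves obey the triangle inequalities \cite{DM}. Label the centres so that $|n_3|$ is largest. The inequalities give $|q|\le\min(|n_1|,|n_2|)$, whence $D=4n_1n_2-q^2\ge3q^2$. Now $q$ takes $\ll\sqrt D/g$ values, and the argument for \eqref{eq:count} leaves $\ll D^{1/2+\delta}$ classes, projective or not. So a fraction at most of order $D^{-1/2+\delta}$ of all large BPS classes admit a scaling solution whose centres are three stacks.

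For the two qutrits of \cite{Wrapped} no stack can be saved. The Smith normal form takes any integer $3\times3$ charge matrix to three stacks of M2-branes, and a nonzero determinant requires all three. Large BPS black holes thus need the same number of stacks in four and five dimensions.

In conclusion, the correspondence between wrapped branes and qubits holds for quantised charges with one stack fewer than before, and three is the minimum. The fourth stack serves to keep the mass near its attractor value. These results concern flat branes on factorised cycles at specially chosen shapes, and they do not count microstates. Statement (III) is particular to a fixed splitting of $T^6$, since projective charges of a given quartic invariant form a single $E_{7(7)}(\mathbb Z)$ orbit \cite{Krutelevich}. It remains open whether the area law \eqref{eq:area} can be derived from the open strings stretched between the three stacks.

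\begin{thebibliography}{99}
\bibitem{DLR} M. J. Duff, J. T. Liu and J. Rahmfeld, Nucl. Phys. B \textbf{459}, 125 (1996).
\bibitem{Behrndt} K. Behrndt, R. Kallosh, J. Rahmfeld, M. Shmakova and W. K. Wong, Phys. Rev. D \textbf{54}, 6293 (1996).
\bibitem{Duff} M. J. Duff, arXiv:hep-th/0601134.
\bibitem{CKW} V. Coffman, J. Kundu and W. K. Wootters, Phys. Rev. A \textbf{61}, 052306 (2000).
\bibitem{Wrapped} L. Borsten, D. Dahanayake, M. J. Duff, H. Ebrahim and W. Rubens, Phys. Rev. Lett. \textbf{100}, 251602 (2008).
\bibitem{Bala} V. Balasubramanian, arXiv:hep-th/9712215. See also V. Balasubramanian, F. Larsen and R. G. Leigh, arXiv:hep-th/9704143.
\bibitem{BT} M. Bertolini and M. Trigiante, arXiv:hep-th/0002191.
\bibitem{Bhargava} M. Bhargava, Ann. of Math. \textbf{159}, 217 (2004).
\bibitem{Banerjee} N. Banerjee, A. Bhand, S. Dutta, A. Sen and R. K. Singh, arXiv:2006.02494.
\bibitem{BDM} L. Borsten, M. J. Duff and A. Marrani, arXiv:2006.03574.
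\bibitem{dSL} V. de Silva and L.-H. Lim, arXiv:math/0607647, and references therein.
\bibitem{DM} F. Denef and G. W. Moore, arXiv:hep-th/0702146.
\bibitem{BMPZ} M. Bianchi, J. F. Morales, L. Pieri and N. Zinnato, arXiv:1701.05520.
\bibitem{DVC} W. D\"ur, G. Vidal and J. I. Cirac, Phys. Rev. A \textbf{62}, 062314 (2000).
\bibitem{BDL} M. Berkooz, M. R. Douglas and R. G. Leigh, Nucl. Phys. B \textbf{480}, 265 (1996).
\bibitem{FK} S. Ferrara and R. Kallosh, Phys. Rev. D \textbf{54}, 1514 (1996).
\bibitem{Krutelevich} S. Krutelevich, arXiv:math/0411104.
\bibitem{Orbits} L. Borsten, D. Dahanayake, M. J. Duff, S. Ferrara, A. Marrani and W. Rubens, arXiv:1002.4223.
\bibitem{Siegel} C. L. Siegel, Acta Arith. \textbf{1}, 83 (1935). The bound extends to non-fundamental discriminants by the class number formula for orders. Its constant is ineffective.
\end{thebibliography}

\end{document}
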